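\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Short Solution of Cassels' Problem over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bank, Nesharim and Pedersen proved that Cassels' inhomogeneous approximation constant over $\F((1/t))$ equals $q^{-2}$, and that the badly approximable targets of any Laurent series form a set of full Hausdorff dimension. We derive both facts, in every dimension, from Gaussian elimination and the pigeonhole principle. The proof removes their growth condition on the weight. It also shows that in dimension at least two the value $q^{-2}$ depends on the normalization: it is correct for the quasi-norm attached to the weight, while the constant as they defined it equals $q^{-1}$.
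\end{abstract}

\section{Introduction}

Write $|\langle x\rangle|$ for the distance between a real number $x$ and the nearest integer. How well the multiples of $\theta$ approximate a target $\gamma$ modulo one is measured by
\[
c(\theta,\gamma)=\inf_{n\neq0}|n|\cdot|\langle n\theta-\gamma\rangle| .
\]
A theorem of Khintchine \cite{Kh} says that $\inf_\theta\sup_\gamma c(\theta,\gamma)$ is positive, and Cassels \cite[p.~86]{C57} asked for its value. Tseng \cite{T} showed that for each $\theta$ the targets with $c(\theta,\gamma)>0$ form a set of Hausdorff dimension one. Bengoechea and Moshchevitin \cite{BM} obtained the corresponding result for vectors and arbitrary weights. This note concerns the same questions for Laurent series.

\subsection{The Function Field Setting}

Let $K=\F((1/t))$, with $|\xi|=q^{\deg\xi}$ and $|0|=0$. We write $\xi_i$ for the coefficient of $t^{-i}$ in $\xi$, and put $\langle\xi\rangle=\sum_{i\geq1}\xi_it^{-i}$ and $I=\{\xi\in K:|\xi|<1\}$. Throughout, $N$ denotes a polynomial in $\F[t]$, and $\bbn$ contains $0$. For $\theta,\gamma\in K$ set
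\[
c(\theta,\gamma)=\inf_{N\neq0}|N|\cdot|\langle N\theta-\gamma\rangle|,
\qquad
c=\inf_\theta\sup_\gamma c(\theta,\gamma).
\]

\subsection{Higher Dimensions}

We use the definitions of \cite{BNP}. Vectors are written $\bxi=(\xi^1,\ldots,\xi^d)$, and $K^d$ carries the maximum metric. A \emph{generalized weight} is a map $\bg=(g^1,\ldots,g^d):\bbn\to\bbn^d$ with non-decreasing coordinates and $\sum_s g^s(h)=h$ for all $h$. For $\btheta,\bgamma\in K^d$ let
\begin{equation}\label{eq:cg}
c_\bg(\btheta,\bgamma)=\inf_{N\neq0}\ \max_{1\leq s\leq d}\ q^{g^s(\deg N)}\,|\langle N\theta^s-\gamma^s\rangle| .
\end{equation}
(In \cite{BNP} the first factor is written as $|N|^{g^s(\deg N)/\deg N}$, which is $1$ for constant $N$.) Further, let
\[
BA_{\btheta}(\bg)=\{\bgamma\in K^d:c_\bg(\btheta,\bgamma)>0\},\qquad
c_\bg(\btheta)=\sup_{\bgamma}c_\bg(\btheta,\bgamma),\qquad
c_\bg=\inf_{\btheta}c_\bg(\btheta).
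\]

We call the coefficients $\xi^s_i$, where $1\leq s\leq d$ and $i\geq1$, the \emph{digits} of $\bxi$, and view each digit as an $\F$-linear form on $K^d$. A generalized weight amounts to an order in which to read digits. Indeed, for each $k\geq1$ the difference $\bg(k)-\bg(k-1)$ is a standard basis vector $\be_s$, and with this $s$ we put $x_k(\bxi)=\xi^s_{g^s(k)}$. Then
\begin{equation}\label{eq:list}
x_1,\ldots,x_n\ \text{ are precisely the $n$ digits }\ \xi^s_i\ \text{ with }\ 1\leq s\leq d,\ \ 1\leq i\leq g^s(n).
\end{equation}
If some $g^s$ is bounded, some digits never appear in this list. Let $\|\bxi\|_\bg=q^{-k}$, where $k$ is the least index with $x_k(\bxi)\neq0$, and let $\|\bxi\|_\bg=0$ if there is none. This quasi-norm gives a second normalization of the constant:
\[
c^*_\bg(\btheta,\bgamma)=\inf_{N\neq0}|N|\cdot\|N\btheta-\bgamma\|_\bg,
\qquad
c^*_\bg=\inf_{\btheta}\sup_{\bgamma}c^*_\bg(\btheta,\bgamma).
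\]
For $d=1$ the only weight is $\bg(h)=h$, and $c_\bg=c^*_\bg=c$.

\subsection{Previous Works}

The results reproved here are those of Bank, Nesharim and Pedersen \cite{BNP}. Their Theorem~1.10 states that $BA_{\btheta}(\bg)$ is never empty, and that it has dimension $d$ provided that
\begin{equation}\label{eq:growth}
\inf_{h\geq1}\frac{\min_s g^s(h)}{h}>0 .
\end{equation}
Their Theorem~1.11 states that $c_\bg=q^{-2}$. The proof, inspired by \cite{DL}, follows the ranks of rectangular Hankel matrices along two interlocking sequences of indices. It then builds a Cantor set and estimates its dimension with a theorem of Kleinbock and Weiss.

Bugeaud and Zhang \cite[Theorem~1.3]{BZ} proved full dimension for unweighted systems of linear forms, with $\liminf$ in place of $\inf$; their introduction also describes earlier work on the case $d=1$. Kim, Lim and Paulin \cite{KLP} determined, with weights and over any global function field, when a single positive constant already gives full dimension. These two papers work with sequences of best approximations, and their theorems do not give the value of $c$.

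\subsection{Main Results}

\begin{thm}\label{thm:dim}
For all $\btheta\in K^d$ and all generalized weights $\bg$, the set $BA_{\btheta}(\bg)$ has Hausdorff dimension $d$. In particular, it is not empty.
\end{thm}

\begin{thm}\label{thm:const}
Let $\bg$ be a generalized weight.
\begin{enumerate}
\item For every $d\geq1$ we have $c^*_\bg=q^{-2}$. In particular, $c=q^{-2}$.
\item If $d\geq2$, then $c_\bg(\btheta)=q^{-1}$ for every $\btheta\in K^d$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:dim} is \cite[Theorem~1.10]{BNP} without the hypothesis \eqref{eq:growth}. Theorem~\ref{thm:const} contains \cite[Theorem~1.11]{BNP} for $d=1$, and its lower bound $c_\bg\geq q^{-2}$ for all $d$.

\begin{remark}
For $d\geq2$, part 2 shows that the equality $c_\bg=q^{-2}$ of \cite[Theorem~1.11]{BNP} is false as stated. If $\deg N=h$, the maximum in \eqref{eq:cg} is at most $q^{-2}$ only when $h+d$ digits vanish, whereas $N$ has just $h+1$ coefficients. The linear systems in \cite[Section~4]{BNP} test the size of $\|N\btheta-\bgamma\|_\bg$, so part 1 is the statement to which that argument applies.
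\end{remark}

As in \cite{BNP}, and in the spirit of the transference arguments of \cite[Chapter~V]{C57}, we separate $\bgamma$ from the multiples of $\btheta$ by linear forms. The examples for the upper bound $q^{-2}$ are also taken from \cite{BNP}. The simplification is to attach one form to \emph{every} listed digit, chosen by a maximality condition. The pigeonhole principle then replaces the analysis of ranks, and blocks of fixed length replace the Cantor construction. Rational $\btheta$ need no separate treatment, and no result from the literature is used in the proofs.

\section{Measure and dimension}

The only fact we need about dimension is a standard instance of the mass distribution principle (cf.\ \cite[Chapter~4]{F}). Given $\ell\geq1$, cut the digits of each coordinate into \emph{blocks} $\xi^s_{j\ell+1},\ldots,\xi^s_{j\ell+\ell}$, where $j\geq0$.

\begin{lemma}\label{lem:dim}
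Suppose that at most one digit in each block is marked, and that every assignment of values to the unmarked digits is realized by a point of $\Gamma\subseteq I^d$. Then $\Gamma\neq\varnothing$ and $\dim\Gamma\geq d(1-1/\ell)$.
\end{lemma}

\begin{proof}
Clearly $\Gamma\neq\varnothing$, so we may assume that $\alpha=d(1-1/\ell)$ is positive. Let $\nu$ be the uniform product (outer) measure on the space of assignments, and let $\pi$ send a point of $I^d$ to its unmarked digits. If $U\subseteq I^d$ and $\diam U<q^{-n\ell}$ with $n\in\bbn$, then the points of $U$ share the first $n\ell$ digits of each coordinate. At least $dn(\ell-1)=\alpha n\ell$ of these digits are unmarked, so $\nu(\pi U)\leq q^{-\alpha n\ell}$. Taking $n$ maximal, or letting $n\to\infty$ if $\diam U=0$, gives $\nu(\pi U)\leq(q^\ell\diam U)^\alpha$. Since $\nu(\pi\Gamma)=1$, every countable cover of $\Gamma$ by sets $U_i\subseteq I^d$ has $\sum_i(\diam U_i)^\alpha\geq q^{-\ell\alpha}$.
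\end{proof}

\section{The One Dimensional Case}

In this section we determine $c$. The lemma behind the proof does not depend on $d$, so we state it in general.

\subsection{Elimination}

\begin{lemma}\label{lem:elim}
Let $\btheta\in K^d$, and let $x_1,x_2,\ldots$ be $\F$-linear forms on $K^d$. There exist forms
\[
\lambda_k\in x_k+\spn_{\F}(x_1,\ldots,x_{k-1})
\]
and numbers $m_k\in\bbn\cup\{\infty\}$, for $k\geq1$, such that:
\begin{enumerate}
\item[(a)] $\lambda_k(N\btheta)=0$ whenever $\deg N<m_k$;
\item[(b)] for each $h\in\bbn$, among any $h+2$ distinct indices there is a $k$ with $m_k>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a form $\lambda$, let $m(\lambda)$ be the least $h\in\bbn$ with $\lambda(t^h\btheta)\neq0$, or $\infty$ if there is none. Choose $\lambda_k$ in the finite set $x_k+\spn_{\F}(x_1,\ldots,x_{k-1})$ so that $m_k=m(\lambda_k)$ is as large as possible. Then (a) holds by linearity.

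Suppose that $m_j=m_k=m<\infty$ with $j<k$. For a suitable $a\in\F$, the form $\lambda_k-a\lambda_j$ vanishes at $t^m\btheta$ as well as at $\btheta,\ldots,t^{m-1}\btheta$. This contradicts the choice of $\lambda_k$. So each of the $h+1$ values $0,\ldots,h$ is taken by at most one $m_k$, and (b) follows.
\end{proof}

\begin{remark}
The lemma is Gaussian elimination on the rows of the matrix $(x_k(t^h\btheta))_{k,h}$, and is not new as linear algebra. When $d=1$ and $x_k(\xi)=\xi_k$, this is the Hankel matrix of $\theta$, and $\lambda_k(\xi)=(Q\xi)_1$, where $Q$ minimizes $|\langle Q\theta\rangle|$ among monic polynomials of degree $k-1$. The forms are thus close relatives of the best approximations in \cite{BZ}. Hofer \cite{H} gives an explicit triangular decomposition of this matrix in terms of continued fractions.
\end{remark}

\subsection{The Value of the Constant}

\begin{thm}\label{thm:one}
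For every $\theta\in K$ there is a $\gamma$ with $c(\theta,\gamma)\geq q^{-2}$. For $\theta=t^{-2}$, every $\gamma$ has $c(\theta,\gamma)\leq q^{-2}$. Hence $c=q^{-2}$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:elim} with $x_k(\xi)=\xi_k$, and choose the digits $\gamma_1,\gamma_2,\ldots$ of $\gamma\in I$ one after another so that $\lambda_k(\gamma)=1$ for all $k$. Let $N\neq0$ have degree $h$. By (b), some $k\leq h+2$ has $m_k>h$, and then $\lambda_k(N\theta-\gamma)=-1$ by (a). So the first $h+2$ digits of $N\theta-\gamma$ do not all vanish, which means that $|N|\cdot|\langle N\theta-\gamma\rangle|\geq q^{-2}$.

Now let $\theta=t^{-2}$, so that the first two digits of $(at+b)\theta$ are $a,b$. If $\gamma_1=0$, take $N=1$; then $|\langle N\theta-\gamma\rangle|\leq q^{-2}$. If $\gamma_1\neq0$, take $N=\gamma_1t+\gamma_2$; then $|N|=q$ and $|\langle N\theta-\gamma\rangle|\leq q^{-3}$.
\end{proof}

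\section{The General Case}

To obtain many targets, we impose the equation $\lambda_k(\bgamma)=1$ only once in each block. The case $\ell=1$ of the next proposition is the argument just given.

\begin{prop}\label{prop:main}
Let $\btheta\in K^d$, let $\bg$ be a generalized weight, and let $\ell\geq1$. Put $L=2+d(\ell-1)$. Then
\[
\Gamma_\ell=\{\bgamma\in I^d:c^*_\bg(\btheta,\bgamma)\geq q^{-L}\}
\]
is non-empty, and $\dim\Gamma_\ell\geq d(1-1/\ell)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:elim} to the digits $x_1,x_2,\ldots$ listed by $\bg$. In every block all of whose digits are listed, mark one digit $x_k$ whose $m_k$ is largest in that block. Assign arbitrary values to all the unmarked digits of $\bgamma\in I^d$. Since $\lambda_k-x_k$ involves only $x_1,\ldots,x_{k-1}$, we can fill in the marked digits, in order of increasing $k$, so that
\[
\lambda_k(\bgamma)=1\quad\text{whenever $x_k$ is marked.}
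\]
By Lemma~\ref{lem:dim}, it suffices to show that $\bgamma\in\Gamma_\ell$.

Let $N\neq0$ have degree $h$, and put $n=h+L$. By \eqref{eq:list}, the digits $x_1,\ldots,x_n$ form an initial segment in each of the $d$ coordinates. So all but at most $d(\ell-1)$ of them belong to blocks contained in $\{x_1,\ldots,x_n\}$. These blocks hold at least $h+2$ digits, and by (b) one of these digits, say $x_j$, has $m_j>h$. The marked digit $x_k$ in its block has $k\leq n$ and $m_k\geq m_j>h$. By (a), $\lambda_k(N\btheta-\bgamma)=-1$. Hence $x_1,\ldots,x_n$ do not all vanish at $N\btheta-\bgamma$, and $|N|\cdot\|N\btheta-\bgamma\|_\bg\geq q^{h-n}=q^{-L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\bgamma\in\Gamma_\ell$, and let $N\neq0$ have degree $h$. By \eqref{eq:list}, for some $s$ the series $N\theta^s-\gamma^s$ has a non-zero digit of index at most $g^s(h+L)\leq g^s(h)+L$. Thus $c_\bg(\btheta,\bgamma)\geq q^{-L}$, and so $\Gamma_\ell\subseteq BA_{\btheta}(\bg)$. Letting $\ell\to\infty$ gives $\dim BA_{\btheta}(\bg)\geq d=\dim K^d$.
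\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
1. Proposition~\ref{prop:main} with $\ell=1$ gives $c^*_\bg\geq q^{-2}$. For the reverse inequality, let $x_1$ be the digit $\xi^s_1$. Then $x_2$ is either $\xi^s_2$, or $\xi^{s'}_1$ with $s'\neq s$. Take $\btheta=t^{-2}\be_s$ in the first case and $\btheta=t^{-2}\be_s+t^{-1}\be_{s'}$ in the second. In both cases $x_1,x_2$ take the values $a,b$ at $(at+b)\btheta$. Given $\bgamma$, let $N=1$ if $x_1(\bgamma)=0$, and $N=x_1(\bgamma)t+x_2(\bgamma)$ otherwise. As in Theorem~\ref{thm:one}, we get $|N|\cdot\|N\btheta-\bgamma\|_\bg\leq q^{-2}$.

2. Taking $N=1$ in \eqref{eq:cg} shows that $c_\bg(\btheta)\leq q^{-1}$. Define a second generalized weight by
\[
\bg'(j)=\be_1+\cdots+\be_j\quad(0\leq j\leq d),\qquad
\bg'(h+d)=\bg(h)+(1,\ldots,1)\quad(h\geq0).
\]
Proposition~\ref{prop:main} with $\ell=1$ provides a $\bgamma$ with $c^*_{\bg'}(\btheta,\bgamma)\geq q^{-2}$. Let $N\neq0$ have degree $h$. One of the first $h+2$ digits listed by $\bg'$ is non-zero at $N\btheta-\bgamma$. Since $h+2\leq h+d$, it follows from \eqref{eq:list} that for some $s$ the series $N\theta^s-\gamma^s$ has a non-zero digit of index at most $g^s(h)+1$. Therefore $c_\bg(\btheta,\bgamma)\geq q^{-1}$.
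\end{proof}

\end{document}
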